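\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fv}{\mathfrak v}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\ddiv}{\nabla^2\!:\!}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dv}{div}

\title{Partial Regularity at Maturity in Semimartingale Optimal Transport}
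\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the regularity up to maturity of the optimal drift and volatility in
semimartingale optimal transport, when the whole terminal law is prescribed. The
dimension is arbitrary. The cost is a general convex function on a compact set of
uniformly elliptic controls, whose Hamiltonian is smooth and strictly convex in the
Hessian variable. For a target with a positive H\"older density, and under a
Slater-type condition, we first show that the Hessian of the terminal dual potential
is a locally finite measure. We then prove that the optimal coefficients are H\"older
continuous up to maturity outside a closed set of Lebesgue measure zero, and that they
are $C^\infty$ there if the target density is $C^\infty$. The proof combines
Evans--Krylov estimates with an excess decay argument for the coupled
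Hamilton--Jacobi--Bellman and Fokker--Planck equations. Finally, we show that the
exceptional set cannot be removed: already for one-dimensional martingales, a smooth
positive target can produce an optimal volatility with a jump at maturity.
\end{abstract}

\section{Introduction}

We consider the following forward--backward system. Given $T>0$, $d\ge1$ and a
probability density $\rho_T$ on $\R^d$, we look for a potential $\phi$ and a density
$\rho$ such that
\begin{equation}\label{eq:system}
\left\{\begin{array}{l}
\dt\phi+H(t,x,\nabla\phi,\nabla^2\phi)=0,\\[2pt]
\dt\rho=\ddiv(a\rho)-\dv(b\rho),\qquad (b,a)=D_{(p,M)}H(t,x,\nabla\phi,\nabla^2\phi),\\[2pt]
\rho(T,\cdot)=\rho_T .
\end{array}\right.
\end{equation}
The first line is a fully nonlinear Hamilton--Jacobi--Bellman (HJB) equation whose
terminal value is unknown. That value has to steer the solution of the second line to
$\rho_T$.

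System~\eqref{eq:system} is the optimality condition of semimartingale optimal
transport \cite{TT13}. There one solves
\begin{equation}\label{eq:primal}
V=\inf\ \E\left[\int_0^TF(t,X_t,b_t,a_t)\,dt\right],\qquad
dX_t=b_t\,dt+\sqrt{2a_t}\,dW_t,\quad X_0\sim\mu,\quad X_T\sim\nu,
\end{equation}
with $\nu=\rho_T\,dx$, and $H$ is the convex conjugate of the running cost $F$. If
$\phi^g$ denotes the solution of the HJB equation with terminal value $g$, the dual
problem is
\begin{equation}\label{eq:dual}
\sup_{g\in C_b(\R^d)}\cD(g),\qquad \cD(g)=\int g\,d\nu-\int\phi^g(0,\cdot)\,d\mu .
\end{equation}
In model calibration \cite{AFHS97,GLW22}, prescribing $\nu$ means fitting the options
of maturity $T$ at all strikes, and $\sqrt{2a}$ is the calibrated local volatility.

Duality for such problems is established in \cite{MT06,TT13,HT19}. When $g$ ranges over
a finite-dimensional space of payoffs, Chassagneux, Cr\'epey, Loeper and Ruelland
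\cite{CCLRa} prove that $g\mapsto\phi^g(0,x_0)$ is differentiable and locally strongly
convex, and they deduce in \cite{CCLRb} that calibration to finitely many prices is
well posed. In that setting the regularity of $g$ is inherited from the payoffs. With a
full marginal constraint it has to be proved. Some special costs reduce the problem to
a Brenier map and a heat equation, as for the Bass martingale \cite{BBHK20} and the
Schr\"odinger--Bass bridge \cite{HLMPT26}. For general costs on the torus,
Buet-Golfouse, Despr\'es, Kazeykina and Ren \cite{BDKR26} invert the linearization of
$g\mapsto\rho(T,\cdot)$ at smooth potentials. Their convergence theorem assumes that
the target is produced by a smooth potential.\\

Our aim is to decide whether a smooth target gives a smooth optimal model, for a general
cost and in any dimension. The Evans--Krylov theorem smooths $\phi$ for $t<T$, so the
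question is about the terminal time. We prove three results.
\begin{itemize}
\item If $\rho_T$ is positive and H\"older continuous, then $\nabla^2\phi(T,\cdot)$ is a
locally finite measure (Theorem~\ref{thm:trace}).
\item Under the same hypothesis, there is a closed Lebesgue-null set
$\Sigma\subset\R^d$ such that $\nabla^2\phi$, $b$, $a$ and $\rho$ are H\"older
continuous up to $\{T\}\times(\R^d\setminus\Sigma)$. They are $C^\infty$ there if
$\rho_T$ is $C^\infty$ (Theorem~\ref{thm:partial}).
\item The set $\Sigma$ can be nonempty, with $d=1$, $b=0$, $X_0=0$ and $\rho_T$ smooth
and positive (Theorem~\ref{thm:example}).
\end{itemize}
The first two statements are local and concern every solution of~\eqref{eq:system} with
finite energy. They apply to the optimizer of~\eqref{eq:primal} under a Slater-type
condition (Theorem~\ref{thm:transport}). We do not estimate the Hausdorff dimension of
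$\Sigma$, and we do not treat unbounded or degenerate controls.

The picture is thus the same as in classical optimal transport. There, full regularity
holds for special costs \cite{Caf92,MTW05} and fails in general \cite{Loe09}, while
regularity outside a closed null set always holds \cite{FK10,DF15}. To our knowledge,
no result of this kind was available for a general cost with controlled diffusion. The
classical proofs rest on $c$-convexity, which gives twice differentiability almost
everywhere, and in \cite{FK10,DF15} on the comparison principle for the Monge--Amp\`ere
equation. We have neither at our disposal. We obtain the second derivatives by
comparing $\phi$ with its time translates, in the spirit of regularity by duality
\cite{San18,GM18}. We then prove the decay of an excess. This follows the variational
approach of Goldman and Otto \cite{GO20} and the blow-up method of Evans \cite{Eva86},
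with an excess of linear growth as in Anzellotti and Giaquinta \cite{AG88}. The main
difficulty is that $H$ is asymptotically linear, so that the excess might concentrate
near $t=T$. We exclude this with a localized form of the Lasry--Lions identity
\cite{LL07}.\\

\noindent\textbf{Outline of the paper.} Section~\ref{sec:notation} fixes notation and
assumptions, and Section~\ref{sec:estimates} collects a priori estimates.
Sections~\ref{sec:trace} and~\ref{sec:partial} contain the two regularity theorems.
Section~\ref{sec:transport} applies them to~\eqref{eq:primal}, and
Section~\ref{sec:example} constructs the singular example.

\section{Notation and Assumptions}\label{sec:notation}

\subsection{Notation}

We write $Q^T=(0,T)\times\R^d$, and $\tau=T-t$ for the time to maturity. The space of
symmetric matrices is $\cS^d$, with scalar product $A:B$, and
$\ddiv G=\sum_{i,j}\partial_{ij}G_{ij}$. We set
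\[
\cJ\phi=(\nabla\phi,\nabla^2\phi),\qquad e=1+|\nabla\phi|+|\nabla^2\phi|,\qquad
\cL=\dt+b\cdot\nabla+a:\nabla^2 .
\]
H\"older seminorms $[\,\cdot\,]_\beta$ refer to the parabolic distance. The mean of $f$
over $E$ is $\avg_Ef$, and $E^r$ is the $r$-neighbourhood of $E\subset\R^d$. Let
$Q_r(x)=(T-r^2,T)\times B_r(x)$. When the origin of time has been moved to $T$, we have
$\tau=-t$ and we write $Q_r=(-r^2,0)\times B_r$.

For $z=(t,x)$ with $t<T$, and $k\ge1$, define the box
\[
W_k(z)=\{(s,y):\ 2^{-k}\tau<T-s<2^k\tau,\ |y-x|<k\sqrt\tau\}.
\]
The \emph{scaled derivatives} on this box are
$\tau^{i+|\gamma|/2}\dt^i\partial_x^\gamma$. By Fubini's theorem, for $f\ge0$ and
$0\le h_1<h_2$,
\begin{align}
\int_E\avg_{W_k(t,x)}f\,dx&\le\frac{C_k}{\tau}
\int_{T-2^k\tau}^{T-2^{-k}\tau}\!\int_{E^{k\sqrt\tau}}f,\label{eq:fub1}\\
\int_{T-h_2}^{T-h_1}\!\int_Ef&\le
C\int_{T-2h_2}^{T-h_1}\!\int_{E^{\sqrt{h_2}}}\avg_{W_1(z)}f\,dz.\label{eq:fub2}
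\end{align}
We also use the parabolic Poincar\'e inequality. On a fixed cylinder, every $u$ admits
an affine function $\ell(x)$ such that, in $L^1$, $L^2$ or $L^\infty$,
\begin{equation}\label{eq:poincare}
\|u-\ell\|+\|\nabla(u-\ell)\|\le C\big(\|\nabla^2u\|+\|\dt u\|\big).
\end{equation}

\subsection{Assumptions on the cost and on the marginals}

\begin{assumption}\label{ass:cost}
There is $\fv\in(0,1]$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The control set $U\subset\R^d\times\cS^d$ is compact and convex, and
$\fv I\le a\le\fv^{-1}I$, $|b|\le\fv^{-1}$ for $(b,a)\in U$.
\item The cost $F$ is continuous on $[0,T]\times\R^d\times U$ and convex in $(b,a)$.
The functions $F$, $\dt F$, $\nabla_xF$, $\nabla_x^2F$ are bounded.
\item The Hamiltonian $H(t,x,p,M)=\max_{(b,a)\in U}\{b\cdot p+a:M-F(t,x,b,a)\}$ is
$C^\infty$, and $D^2_{MM}H$ is positive definite at every point.
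\end{enumerate}
\end{assumption}

Assumption~\ref{ass:cost} is in force throughout. It implies that $H$ is globally
Lipschitz and convex in $(p,M)$, and that $D_{(p,M)}H\in U$ is the unique maximizer. By
(iii), the projection of $U$ on $\cS^d$ contains a ball, with centre $a_*$ and radius
$\delta_*>0$. Hence
\begin{equation}\label{eq:coercive}
H(t,x,p,M)\ge a_*:M+\delta_*|M|-C(1+|p|).
\end{equation}

\noindent\textbf{Example.} The Hamiltonian $p+M+\frac12(\sqrt{1+p^2+M^2}-1)$ of
\cite{CCLRa} satisfies Assumption~\ref{ass:cost}. No strict convexity in $p$ is
required. The martingale Hamiltonian $\operatorname{Tr}M+\frac12\sqrt{1+|M|^2}$ is
therefore allowed, and so is its log-martingale version for $d=1$, with $M-p$ in place
of $M$.

\begin{definition}
Let $\Omega\subset\R^d$ be open and $t_0<T$. A \emph{finite-energy solution} is a
smooth solution $(\phi,\rho)$ of the first two lines of~\eqref{eq:system} on
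$(t_0,T)\times\Omega$ such that $\rho\ge0$, $\rho(t)\to\rho_T$ against $C_c(\Omega)$ as
$t\to T$, and $e\in L^1((t_1,T)\times K)$ for all $t_1>t_0$ and all compact
$K\subset\Omega$.
\end{definition}

Since $|\dt\phi|\le Ce$, such a $\phi$ has a limit $g=\phi(T,\cdot)$ in
$L^1_{\rm loc}(\Omega)$.

\begin{remark}\label{rk:bounded}
If $\phi$ is bounded, the condition on $e$ holds automatically. Indeed, for
$\zeta\in C_c^\infty(\Omega)$, the integrals
$\int_{t_1}^t\!\int\zeta^2H=\int\zeta^2(\phi(t_1)-\phi(t))$ and
$\int\zeta^2a_*:\nabla^2\phi$ are bounded. Integration by parts gives
$\int\zeta^2|\nabla\phi|^2\le C+C\int\zeta^2|\nabla^2\phi|$. The claim follows
from~\eqref{eq:coercive} and Young's inequality.
\end{remark}

A law on $C([0,T];\R^d)$ is \emph{admissible} if it satisfies the constraints
of~\eqref{eq:primal} with characteristics $(b_t,a_t)\in U$, which may depend on the
past. The next assumption is used only in Sections~\ref{sec:transport}
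and~\ref{sec:example}.

\begin{assumption}\label{ass:marg}
The density $\rho_T$ of $\nu$ is positive and belongs to $C^\alpha_{\rm loc}(\R^d)$ for
some $\alpha\in(0,1)$. There is an admissible law $\bP^\circ$ whose characteristics
stay in a compact subset of the relative interior of $U$, and whose marginals have
densities bounded away from zero on compact subsets of $(0,T]\times\R^d$.
\end{assumption}

This holds whenever $\nu$ is the terminal law of a diffusion started from $\mu$ whose
coefficients are smooth, have bounded derivatives, and take values in such a compact
subset. Some condition of this kind is needed for a potential to exist. For instance,
if $U=\{0\}\times[\frac12,2]$ and $\mu=\delta_0$, the law reached with $a\equiv2$ is
reached in no other way, whereas $D_MH<2$.

\section{A priori estimates}\label{sec:estimates}

The results of this section follow from known techniques, and they are proved in
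Appendix~\ref{app}. From here to the end of Section~\ref{sec:partial}, $(\phi,\rho)$ is
a finite-energy solution and $\rho_T\in C^\alpha_{\rm loc}(\Omega)$ is positive, with
$\alpha\in(0,1)$. Constants may depend on this solution and on the compact sets under
consideration.

The first lemma is a scale-invariant form of the Evans--Krylov estimate.

\begin{lemma}\label{lem:EK}
If $\phi$ solves the HJB equation on $W_{k+1}(z)$ and $\tau\le1$, then
\[
\sup_{W_k(z)}e\le C_k\avg_{W_{k+1}(z)}e,
\]
where $C_k$ does not depend on $\phi$. If this average is at most $L$ and $x$ stays in
a compact set, then the scaled derivatives of $\nabla^2\phi$ and $\dt\phi$ are bounded
on $W_k(z)$ in terms of $L$ and of their order. The same holds for any two fixed nested
cylinders.
\end{lemma}

We have no pointwise bound on $\rho$ near maturity, but its averages are controlled.
Estimates of this type are standard for adjoint solutions; see \cite{Esc00}.

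\begin{lemma}\label{lem:mass}
\begin{enumerate}[label=(\roman*)]
\item For $x$ in a compact subset of $\Omega$, $r$ small and $T-s\le r^2$, we have
$\int_{B_r(x)}\rho(s)\le Cr^d$. In particular $\avg_{W_k(z)}\rho\le C_k$, and
\begin{equation}\label{eq:weight}
\int_E\rho(s)|f|\le C\int_{E^r}\sup_{B_r(x)}|f|\,dx\qquad\text{if }T-s\le r^2 .
\end{equation}
\item For $\eta\in C_c^\infty(\Omega)$, we have
$\int\eta\,\phi(t)\rho(t)\to\int\eta\,g\rho_T$ as $t\to T$.
\end{enumerate}
\end{lemma}

The last result concerns the linearized system. It is a local counterpart of the
invertibility theorem of \cite{BDKR26}. Let $\fv I\le\bar a\le\fv^{-1}I$, let $B$ be a
positive definite operator on $\cS^d$, and consider on $Q_1$
\begin{equation}\label{eq:linear}
\dt v+\bar a:\nabla^2v=f,\qquad
\dt\sigma=\ddiv\big(\sigma\bar a+B\nabla^2v+G\big)+\dv f'.
\end{equation}
We write $Z=(\nabla^2v,\sigma)$.

\begin{prop}\label{prop:linear}
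The constants below are uniform for $B$ in a compact set.
\begin{enumerate}[label=(\roman*)]
\item Let $f$, $f'$, $G$ vanish and $Z\in L^2(Q_1)$. Suppose that $\sigma(0,\cdot)=0$,
in the sense that $\iint\sigma\dt\psi+(\sigma\bar a+B\nabla^2v):\nabla^2\psi=0$ for all
$\psi\in C_c^\infty((-1,0]\times B_1)$. Then $(v,\sigma)$ is smooth on $\overline Q_r$
for $r<1$, and $\|Z\|_{C^k(\overline Q_r)}\le C_{k,r}\|Z\|_{L^2(Q_1)}$.
\item Let $\beta\in(0,1)$ and $\kappa>0$. If $Z\in C^\beta(\overline Q_1)$, then
\[
[Z]_{\beta;Q_{1/2}}\le\kappa[Z]_{\beta;Q_1}
+C_\kappa\big([f]_\beta+[G]_\beta+\|f'\|_\infty+[\sigma(0,\cdot)]_\beta+\|Z\|_\infty\big).
\]
\end{enumerate}
\end{prop}

\section{Second derivatives of the terminal potential}\label{sec:trace}

Finite energy is a bound in space-time. In this section we improve it to a bound which
is uniform over thin layers below maturity.

\begin{theorem}\label{thm:trace}
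For every compact $K\subset\Omega$ and all small $h>0$,
\begin{equation}\label{eq:trace}
\int_{T-h}^T\int_K\big(|\nabla\phi|+|\nabla^2\phi|\big)\le Ch .
\end{equation}
Consequently $\nabla g\in BV_{\rm loc}(\Omega)$.
\end{theorem}

\begin{proof}
Say that $(P_\beta)$ holds if $\int_{T-h}^T\int_Ke\le C_Kh^\beta$ for every compact $K$
and all small $h$. Property $(P_0)$ holds by definition. We show that, for
$0\le\beta<1$, $(P_\beta)$ implies $(P_{\beta'})$ with
$\beta'=\min\{1,\beta+\alpha/4\}$. Finitely many such steps give~\eqref{eq:trace}. The
functions $h^{-1}\int_{T-h}^T\phi\,dt$ are then bounded in $W^{2,1}_{\rm loc}$ and
converge to $g$, which proves the last assertion.

Assume $(P_\beta)$ and put $\hat e(z)=\sup_{W_3(z)}e$. By Lemma~\ref{lem:EK}
and~\eqref{eq:fub1},
\begin{equation}\label{eq:slice}
\int_K\hat e(t,x)\,dx\le C\tau^{\beta-1}
\end{equation}
for every compact $K$. Fix $0\le\eta\in C_c^\infty(\Omega)$ and let $\psi=\eta\rho_T$.
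Below, $L^1$ norms are taken over compact neighbourhoods of the support of $\eta$.

\smallskip\noindent\textit{Step 1: lower-order terms.} The function
$d_\tau=\phi(T-\tau)-\phi(T-2\tau)$ satisfies $\|d_\tau\|_1\le C\tau^\beta$ and
$\|\nabla^2d_\tau\|_1\le C\tau^{\beta-1}$. By interpolation,
$\|\nabla d_\tau\|_1\le C\tau^{\beta-1/2}$. If $\psi_\tau$ is a mollification of $\psi$
at scale $\sqrt\tau$, then
\[
\Big|\int\psi\,\nabla^2d_\tau\Big|\le\|\psi-\psi_\tau\|_\infty\|\nabla^2d_\tau\|_1
+\|\nabla^2\psi_\tau\|_\infty\|d_\tau\|_1\le C\tau^{\alpha/2+\beta-1}.
\]
Both bounds are at most $C\tau^{\alpha/4}\tau^{\beta'-1}$. Summing them over the levels
$\tau,2\tau,4\tau,\dots$, up to a fixed level, gives
\begin{equation}\label{eq:lower}
\|\nabla\phi(t)\|_1+\Big|\int\psi\,\nabla^2\phi(t)\Big|\le C\tau^{\beta'-1}.
\end{equation}

\noindent\textit{Step 2: comparison with a time translate.} Let
$w(t,x)=\phi(t-h,x)-\phi(t,x)$. Since $H$ is convex in $(p,M)$ and Lipschitz in $t$, we
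have $\cL w\le Ch$. Fix $t_1$ close to $T$ and integrate
$\frac d{dt}\int\rho\,\eta w=\int\rho\,\cL(\eta w)$ over $(t_1,T)$. The term at $t_1$
is $O(h)$, and Lemma~\ref{lem:mass}(ii) identifies the term at $T$. Thus
\begin{equation}\label{eq:shift}
\int\psi\,\big(\phi(T-h)-g\big)\le Ch
+C\int_{t_1}^T\!\int_{\operatorname{supp}\eta}\rho\,(|w|+|\nabla w|).
\end{equation}
We claim that the last integral is at most $Ch^{\beta'}$.

Let $z$ be a point with $\tau\ge h$. On $W_2(z)$ we have
$|w|\le\kappa:=Ch\,\hat e(z)$. The function $y=\kappa-w$ takes values in $[0,2\kappa]$
there, and $\cL(y^2)\ge2\fv|\nabla w|^2-C\kappa^2$. Let $\chi$ be a cutoff supported in
$W_2(z)$ and equal to $1$ on $W_1(z)$. From $\iint\rho\,\cL(\chi^2y^2)=0$, Young's
inequality and Lemma~\ref{lem:mass}(i), we obtain
$\avg_{W_1(z)}\rho|\nabla w|^2\le C\kappa^2/\tau$. By Cauchy--Schwarz,
\[
\avg_{W_1(z)}\rho\,(|w|+|\nabla w|)\le Ch\,\tau^{-1/2}\hat e(z).
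\]
By~\eqref{eq:fub2} and~\eqref{eq:slice}, the region $\tau\ge h$ contributes at most
$Ch\int_h^1\tau^{\beta-3/2}d\tau\le Ch^{\beta'}$.

On the region $\tau<h$, $(P_\beta)$ gives $\iint|w|\le Ch^{1+\beta}$ and
$\iint|\nabla^2w|\le Ch^\beta$, so that $\iint|\nabla w|\le Ch^{\beta+1/2}$.
By~\eqref{eq:weight} with $r=\sqrt\tau$,
\[
\int\rho(t)(|w|+|\nabla w|)\le C\int(|w|+|\nabla w|)(t,x)\,dx
+C\sqrt\tau\int\big(\hat e(t,x)+\hat e(t-h,x)\big)\,dx .
\]
By~\eqref{eq:slice}, this region contributes at most $Ch^{\beta+1/2}$. The claim is
proved.

\smallskip\noindent\textit{Step 3: conclusion.} The left-hand side of~\eqref{eq:shift}
equals $\int_{T-h}^T\int\psi\,H(t,x,\cJ\phi)$. Combining~\eqref{eq:coercive},
\eqref{eq:lower} and~\eqref{eq:shift}, we get
$\delta_*\int_{T-h}^T\int\psi|\nabla^2\phi|\le Ch^{\beta'}$. Since $\rho_T>0$ and $\eta$
is arbitrary, this and~\eqref{eq:lower} give $(P_{\beta'})$.
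\end{proof}

\section{Partial regularity}\label{sec:partial}

\begin{theorem}\label{thm:partial}
Let Assumption~\ref{ass:cost} hold, and let $(\phi,\rho)$ be a finite-energy solution
on $(t_0,T)\times\Omega$ with $0<\rho_T\in C^\alpha_{\rm loc}(\Omega)$. There is a
relatively closed set $\Sigma\subset\Omega$ of Lebesgue measure zero such that
$\dt\phi$, $\nabla\phi$, $\nabla^2\phi$, $b$, $a$ and $\rho$ extend to locally H\"older
continuous functions on
\[
\big((t_0,T]\times\Omega\big)\setminus\big(\{T\}\times\Sigma\big).
\]
If $\rho_T\in C^\infty(\Omega)$, these functions are $C^\infty$ on that set.
\end{theorem}

Let $\Phi(N)=\min\{|N|,|N|^2\}$. The proof is based on the quantities
\[
\cE(x,r,M)=\avg_{Q_r(x)}\Big[\Phi(\nabla^2\phi-M)
+\min\Big\{\Big|\frac{\rho}{\rho_T(x)}-1\Big|^2,1\Big\}\Big],\qquad
p(x,r)=\avg_{Q_r(x)}\nabla\phi .
\]
We first show that the excess $\cE$ decays once it is small. We then show that it
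becomes small at almost every point.

\subsection{Decay of the excess}

\begin{prop}\label{prop:decay}
Let $K\subset\Omega$ be compact and $L>0$. There is $C_0$ such that, for every
$\theta\in(0,1/11)$, there is $\eps_*>0$ with the following property. If $x_0\in K$,
$|M|+|p(x_0,r)|\le L$ and
\[
\eps^2:=\cE(x_0,r,M)+r^{\alpha/2}\le\eps_*^2,
\]
then there is $M'\in\cS^d$ with $|M'-M|\le C_0\eps$ and
$\cE(x_0,\theta r,M')\le C_0\theta^2\eps^2$.
\end{prop}

To prove this, we first rescale. Let $(x_0,r,M)$ be as in the statement, with $\eps$
small, and let $p=p(x_0,r)$. We use $(t,x)\in Q_1$ as coordinates for the point
$(T+r^2t,x_0+rx)$. We keep the names $e$, $a$, $b$, and we divide $\rho$ by
$\rho_T(x_0)$. Put $H_0=H(T,x_0,p,\cdot)$, $\bar a=DH_0(M)$ and
\begin{gather*}
v(t,x)=r^{-2}\phi(T+r^2t,x_0+rx)-\tfrac12Mx\cdot x+tH_0(M)-\ell(x),\\
q(t,x)=(\nabla\phi)(T+r^2t,x_0+rx)-p,\qquad\sigma=\rho-1,\qquad Y=\rho a-\bar a .
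\end{gather*}
The affine function $\ell$ is chosen so that $v$ and $\nabla v$ vanish at
$z_*=(-1/100,0)$. Let $\Psi(N)=H_0(M+N)-H_0(M)-\bar a:N$. By
Assumption~\ref{ass:cost}(iii) and convexity, $c\,\Phi\le\Psi\le C\Phi$. Since $H$ is
Lipschitz and convex in $M$, we have
\begin{align}
&\big|\dt v+\bar a:\nabla^2v+\Psi(\nabla^2v)\big|\le C(r+|q|),\label{eq:E1}\\
&\dt v+a:\nabla^2v\ge-C(r+|q|),\label{eq:E2}\\
&\dt\sigma=\ddiv Y-r\dv(\rho b),\qquad|\sigma(0,\cdot)|\le Cr^\alpha .\label{eq:E3}
\end{align}
For $z\in Q_{1/6}$ the box $W_5(z)$ lies in $Q_1$, and we set
\[
m(z)=\avg_{W_5(z)}\big[\Phi(\nabla^2v)+|q|+r\big],\qquad
\tilde m(z)=m(z)+\avg_{W_5(z)}\min\{\sigma^2,1\}.
\]
We write $S(\delta,R)=(-\delta,0)\times B_R$. The thickness $\delta$ is always so small
that the enlargements in~\eqref{eq:fub1} and~\eqref{eq:fub2} stay in the balls
indicated.

\begin{lemma}\label{lem:boxes}
Let $z\in Q_{1/6}$.
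\begin{enumerate}[label=(\roman*)]
\item We have $\int_{Q_1}|q|\le Cr$ and
$\int_{S(\delta,1/7)}(1+\rho)(r+|q|)\le Cr$. Moreover
$\int_{Q_{1/6}}\tilde m\le C\eps^2$, $\int_{B_{1/6}}\tilde m(t,x)\,dx\le C\eps^2/\tau$,
and $\tilde m\le C\eps^2$ on compact subsets of $Q_{1/6}$.
\item If $m(z)\le1$, then $e+\rho\le C$ on $W_2(z)$. On this box, $\nabla^2v$, $\dt v$,
$\sigma$ and their scaled derivatives are $O(\tilde m(z)^{1/2})$.
\item In all cases,
\[
\sup_{W_2(z)}\big(|\nabla^2v|+|\dt v|\big)\le C\big(m(z)^{1/2}+m(z)\big),\qquad
\avg_{W_2(z)}\big(|Y|+|\sigma|\big)\le C\min\{1,\tilde m(z)^{1/2}\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:poincare}, $\int_{Q_1}|q|\le Cr\int_{Q_1}e\le Cr(1+\int_{Q_1}|q|)$. As $r$
is small, $\int_{Q_1}|q|\le Cr$. The bounds on $\tilde m$ follow from its definition
and~\eqref{eq:fub1}. Lemma~\ref{lem:EK} gives $\sup_{W_4(z)}e\le C(1+m(z))$. By the
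$L^\infty$ form of~\eqref{eq:poincare},
\[
\sup_{W_4(z)}|q|\le C\avg_{W_5(z)}|q|+Cr(1+m(z))\le Cm(z).
\]
The first of these inequalities, with~\eqref{eq:fub2} and Lemma~\ref{lem:mass}(i),
completes the proof of (i).

Suppose that $m(z)\le1$. By Lemma~\ref{lem:EK}, all scaled derivatives of $\nabla^2v$
and $\dt v$ are bounded on $W_4(z)$. Hence $v$ solves a linear equation with the
coefficient $\int_0^1DH_0(M+s\nabla^2v)\,ds$, whose scaled derivatives are bounded. The
right-hand side of this equation is a difference of two values of $H$ at the same
matrix, and it is $O(m(z))$ with all its scaled derivatives. Also
$\avg_{W_4(z)}(|\nabla^2v|+|\dt v|)\le Cm(z)^{1/2}$. By~\eqref{eq:poincare} and the
interior Schauder estimates, $\nabla^2v$, $\dt v$, $a-\bar a$ and their scaled
derivatives are $O(m(z)^{1/2})$ on $W_3(z)$.

Next, $\rho$ solves a linear equation with smooth coefficients and has bounded mean on
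$W_4(z)$, so $\rho\le C$ on $W_3(z)$. Therefore
$\avg_{W_3(z)}\sigma^2\le C\tilde m(z)$. The function $\sigma$ solves the same equation
with the source $\ddiv(a-\bar a)-r\dv b$, and the Schauder estimates give (ii). They
also give (iii) when $m(z)\le1$. When $m(z)>1$, (iii) follows from the bound on $e$
and from Lemma~\ref{lem:mass}(i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
The constant $C_0$ is determined in Step~4. If the statement fails for some $\theta$,
it fails along a sequence $(x_n,r_n,M_n)$ with $\eps_n\to0$. We may assume that $x_n$,
$p_n$ and $M_n$ converge. Then $\bar a_n\to\bar a$, and $D^2_{MM}H(T,x_n,p_n,M_n)$
converges to a positive definite $B$. Note that $r_n\le r_n^\alpha=o(\eps_n^2)$.

\smallskip\noindent\textit{Step 1: the linear limit.} By
Lemma~\ref{lem:boxes}(i)--(ii), along a subsequence
$(v_n,\sigma_n)/\eps_n\to(v,\sigma)$ in $C^\infty_{\rm loc}(Q_{1/6})$, and
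$Y_n/\eps_n\to\sigma\bar a+B\nabla^2v$. By~\eqref{eq:E1} and~\eqref{eq:E3}, the limit
solves~\eqref{eq:linear} with zero right-hand sides. By Fatou's lemma, the $L^2$ norm
of $(\nabla^2v,\sigma)$ is at most a dimensional constant. Lemma~\ref{lem:boxes}(iii)
and~\eqref{eq:fub2} give
\[
\int_{S(\delta,1/7)}\big(|Y_n|+|\sigma_n|\big)\le C\sqrt\delta\,\eps_n .
\]
We can therefore pass to the limit in the weak form of~\eqref{eq:E3}, and we find
$\sigma(0,\cdot)=0$. By Proposition~\ref{prop:linear}(i), $(v,\sigma)$ is smooth on
$\overline Q_{1/8}$, with bounds that depend only on $K$ and $L$.

\smallskip\noindent\textit{Step 2: the Hessian does not concentrate.} We show that
\begin{equation}\label{eq:nc1}
\limsup_n\ \eps_n^{-2}\int_{S(\delta,1/9)}\Phi(\nabla^2v_n)\le C\delta^{1/3}.
\end{equation}
Let $0\le\eta\in C_c^\infty(B_{1/8})$ be equal to $1$ on $B_{1/9}$, and let
$V_n=|v_n|+|\nabla v_n|$. Using the equation for $\rho_n$ and
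$\int\bar a_n:\nabla^2(\eta v_n)=0$, we compute
\begin{align*}
\frac d{dt}\int\eta v_n\sigma_n={}&\int\eta\rho_n(\dt v_n+a_n:\nabla^2v_n)
-\int\eta(\dt v_n+\bar a_n:\nabla^2v_n)\\
&+\int Y_n:(2\nabla\eta\otimes\nabla v_n+v_n\nabla^2\eta)
+r_n\int\rho_nb_n\cdot\nabla(\eta v_n).
\end{align*}
We integrate over $(-\delta,0)$ and use~\eqref{eq:E1}, \eqref{eq:E2} and
Lemma~\ref{lem:boxes}(i). The boundary term at $t=0$ is given by
Lemma~\ref{lem:mass}(ii). It is $O(r_n^\alpha)$, because $\dt v_n$, and hence
$v_n(0,\cdot)$, is bounded in $L^1$. We obtain
\begin{equation}\label{eq:LL}
c\int_{S(\delta,1/9)}\Phi(\nabla^2v_n)\le Cr_n^\alpha
+\Big|\int\eta\,v_n\sigma_n(-\delta,\cdot)\Big|
+C\int_{S(\delta,1/8)}\big(|Y_n|+r_n\rho_n\big)V_n .
\end{equation}
After division by $\eps_n^2$, the second term converges to
$|\int\eta\,v\sigma(-\delta,\cdot)|$, which is $O(\delta)$ by Step~1.

To estimate the last term, let $z=(-\tau,x)$ with $x\in B_{1/7}$. We join $z$ to the
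region $1/200\le\tau\le1/100$, where $V_n\le C\eps_n$, by the boxes
$W_2(-2^j\tau,x)$. On each box, \eqref{eq:poincare} and Lemma~\ref{lem:boxes}(iii)
bound the oscillation of $\nabla v_n$ and the variation in time of $v_n$. This gives
$\sup_{W_2(z)}V_n\le V_n'(z)+V_n''(z)$, where
\[
V_n'=C\eps_n+C\sum_j\big(2^j\tau\,m_n(-2^j\tau,x)\big)^{1/2},\qquad
V_n''=C\sum_j(2^j\tau)^{1/2}m_n(-2^j\tau,x),
\]
and the sums run over $j\ge0$ with $2^j\tau\le1/100$. By Lemma~\ref{lem:boxes}(i),
\[
\|V_n'(-\tau,\cdot)\|_{L^2(B_{1/7})}\le C\eps_n\log(1/\tau),\qquad
\|V_n''(-\tau,\cdot)\|_{L^1(B_{1/7})}\le C\eps_n^2\tau^{-1/2}.
\]
We pair $V_n'$ with the bound $C\tilde m_n^{1/2}$ on the averages of $|Y_n|$, and
$V_n''$ with the bound $C$. By~\eqref{eq:fub2} and Cauchy--Schwarz,
\[
\int_{S(\delta,1/8)}|Y_n|V_n\le C\int_{S(2\delta,1/7)}
\big(\tilde m_n^{1/2}V_n'+V_n''\big)\le C\eps_n^2\sqrt\delta\,\log(1/\delta).
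\]
In the same way $\int_{S(\delta,1/8)}\rho_nV_n\le C$. Now~\eqref{eq:nc1} follows
from~\eqref{eq:LL}.

\smallskip\noindent\textit{Step 3: the density does not concentrate.} We show that
\begin{equation}\label{eq:nc2}
\limsup_n\ \eps_n^{-2}\int_{S(\delta,1/11)}\min\{\sigma_n^2,1\}\le C\delta^{1/3}.
\end{equation}
Let $\chi\in C_c^\infty(B_{1/10})$ be equal to $1$ on $B_{1/11}$, and let
$G_n=\rho_n(a_n-\bar a_n)$. By~\eqref{eq:E3},
\[
(\dt-\bar a_n:\nabla^2)(\chi\sigma_n)=\ddiv(\chi G_n)+\dv f_n+f_n',\qquad
|f_n|+|f_n'|\le C\big(|G_n|+|\sigma_n|+r_n\rho_n\big)\mathbf 1_{B_{1/10}}.
\]
Let $\mathcal G_n$ be the union of the boxes $W_2(z)$ with $m_n(z)\le1$. On
$\mathcal G_n$ we have $e_n+\rho_n\le C$, so that
\[
|G_n|^2\le C\big(\Phi(\nabla^2v_n)+|q_n|+r_n\big),\qquad
\sigma_n^2\le C\min\{\sigma_n^2,1\}.
\]
Outside $\mathcal G_n$ we use $|G_n|+|\sigma_n|\le C(1+\rho_n)$. If $W_1(z)$ meets the
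complement of $\mathcal G_n$, then $m_n(z)>1$. So~\eqref{eq:fub2},
Lemma~\ref{lem:mass}(i) and~\eqref{eq:fub1} give
\[
\int_{S(\delta,1/10)\setminus\mathcal G_n}(1+\rho_n)\le
C\int_{S(64\delta,1/9)}\big(\Phi(\nabla^2v_n)+|q_n|+r_n\big).
\]
By~\eqref{eq:nc1}, for large $n$ we can write $\chi G_n=G'+G''$ on
$(-\delta,0)\times\R^d$, with $\|G'\|_2^2+\|G''\|_1\le C\delta^{1/3}\eps_n^2$. The
functions $f_n$ and $f_n'$ split in the same way, with the bound $C\eps_n^2$.

We apply Duhamel's formula from time $-\delta$. For large $n$, Step~1 gives
$|\chi\sigma_n(-\delta,\cdot)|\le C\eps_n$ with $C$ independent of $\delta$. The heat
kernel and its gradient have norm $O(\sqrt\delta)$ in $L^1((0,\delta)\times\R^d)$. The
second derivatives of the heat potential are bounded on $L^2$ and of weak type $(1,1)$
\cite{FR66}. Hence $\chi\sigma_n=s'+s''$ on $S(\delta,1/10)$, with
\[
\|s'\|_2^2+\sup_{\lambda>0}\lambda\,|\{|s''|>\lambda\}|\le C\delta^{1/3}\eps_n^2 .
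\]
Since $\int\min\{|s''|^2,1\}=\int_0^12\lambda\,|\{|s''|>\lambda\}|\,d\lambda$, we
obtain~\eqref{eq:nc2}.

\smallskip\noindent\textit{Step 4: conclusion.} Let $M_n'=M_n+\eps_n\nabla^2v(0,0)$. We
use the smooth convergence for $\tau>\delta$. For $\tau<\delta$ we use~\eqref{eq:nc1},
\eqref{eq:nc2} and $\Phi(N+N')\le C(\Phi(N)+\Phi(N'))$. Letting $\delta\to0$ gives
\[
\limsup_n\ \eps_n^{-2}\cE(x_n,\theta r_n,M_n')\le
\avg_{Q_\theta}\big(|\nabla^2v-\nabla^2v(0,0)|^2+\sigma^2\big)\le C_1\theta^2 .
\]
By Step~1, we may take $C_1$ depending only on $K$ and $L$, and such that
$|\nabla^2v(0,0)|\le C_1$. With $C_0=C_1+1$ this is a contradiction.
\end{proof}

\subsection{Smallness of the excess almost everywhere}

\begin{prop}\label{prop:ae}
For almost every $x_0\in\Omega$, there are $M_0\in\cS^d$ and $r_n\to0$ such that
$\cE(x_0,r_n,M_0)\to0$ and $p(x_0,r_n)$ is bounded.
\end{prop}

\begin{proof}
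\textit{Step 1: choice of the point.} We work in the interior of a compact set $K$, and
we extend $e$ by zero outside $(t_1,T)\times K$. By Theorem~\ref{thm:trace}, the
functions
\[
A_r(x)=\sum_{j,k\ge0}2^{-j-k}\avg_{(T-4^{k-j}r^2,\,T)\times B_{2^kr}(x)}e
\]
are bounded in $L^1(\R^d)$, uniformly in $r$. By Fatou's lemma, for almost every $x_0$
there is $r_n\to0$ with $\sup_nA_{r_n}(x_0)<\infty$. Moreover $\nabla g\in BV_{\rm loc}$.
By the Calder\'on--Zygmund differentiability theorem \cite[Theorem~3.83]{AFP00}, for
almost every $x_0$ there are $p_0\in\R^d$ and $M_0\in\cS^d$ such that
\[
\avg_{B_r(x_0)}|\nabla g-p_0-M_0(x-x_0)|=o(r).
\]
Fix a point with both properties. Let $H_0=H(T,x_0,p_0,\cdot)$, let $e_n$ and $\rho_n$
be the rescalings of $e$ and $\rho/\rho_T(x_0)$ at scale $r_n$, and put
\[
v_n(t,x)=r_n^{-2}\big(\phi(T+r_n^2t,x_0+r_nx)-c_n-r_np_0\cdot x\big)
-\tfrac12M_0x\cdot x+tH_0(M_0).
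\]
For suitable constants $c_n$, Poincar\'e's inequality gives $v_n(0,\cdot)\to0$ in
$L^1_{\rm loc}$. The bound on $A_{r_n}(x_0)$ shows that, for $R\ge1$ and $n$ large
depending on $R$,
\begin{equation}\label{eq:growth}
\int_{-\tau}^0\int_{B_R}e_n\le CR^{d+2}\sqrt\tau\qquad(0<\tau\le R^2).
\end{equation}
In particular $p(x_0,r_n)$ is bounded.

\smallskip\noindent\textit{Step 2: the blow-up limit.} We have $|\dt v_n|\le Ce_n$. By
Lemmas~\ref{lem:EK} and~\ref{lem:mass}, a subsequence of $(v_n,\rho_n)$ converges
locally smoothly on $(-\infty,0)\times\R^d$ to a solution $(v,\varrho)$ of
\[
\dt v+H_0(M_0+\nabla^2v)=H_0(M_0),\qquad
\dt\varrho=\ddiv(a\varrho),\qquad a=DH_0(M_0+\nabla^2v).
\]
We have $\int_{B_r(x)}\varrho(t)\le Cr^d$ for all $x$ and all $r\ge\sqrt\tau$. Also
$\varrho(t)\to1$ weakly as $t\to0$, because
$|\int\psi(\rho_n(t)-\rho_n(0))|\le C_\psi\tau$ for each test function $\psi$.

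By~\eqref{eq:growth}, $\int_{B_R}|v(t)|\le CR^{d+2}\sqrt\tau$. Lemma~\ref{lem:EK}
bounds $\nabla^2v$ on boxes by averages of $\limsup e_n$ in the sense
of~\eqref{eq:growth}. We combine this with the inequality
$\sup_{B_r}|v|\le C\avg_{B_r}|v|+Cr^2\sup_{B_r}|\nabla^2v|$ for $r=\sqrt\tau$. For
$\tau\le1$ we get
\[
\int_{B_R}\sup_{B_{\sqrt\tau}(x)}|v(t)|\,dx\le CR^{d+2}\sqrt\tau,\qquad
\sup_{B_R}|v(t)|\le CR^{d+2}\tau^{(1-d)/2}.
\]
With $\gamma=1+\frac1{2d}$, inequality~\eqref{eq:weight} now gives
\begin{equation}\label{eq:Lq}
\int_{B_R}\varrho(t)|v(t)|^\gamma\le CR^{2(d+2)}\tau^{1/4}.
\end{equation}
On compact time intervals, $v$ and its derivatives up to parabolic order two grow at
most polynomially in $x$. This justifies the integrations below.

\smallskip\noindent\textit{Step 3: the limit is trivial.} Let $\bar a=DH_0(M_0)$. By
convexity,
\[
\dt v+\bar a:\nabla^2v\le0\le\dt v+a:\nabla^2v .
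\]
Testing the first inequality against heat kernels, and using $v(t)\to0$, we obtain
$v\ge0$. Let $\eta(x)=\exp(-\sqrt{1+|x|^2})$ and $\kappa>0$. The second inequality gives
\[
(\dt+a:\nabla^2)\big(\eta(v+\kappa)^\gamma\big)\ge-C\eta(v+\kappa)^\gamma,
\]
since the term $\gamma(\gamma-1)\eta(v+\kappa)^{\gamma-2}a\nabla v\cdot\nabla v$ absorbs
the cross term. We integrate against $\varrho$ and let $\kappa\to0$. This shows that
$e^{Ct}\int\varrho\,\eta v^\gamma$ is nondecreasing in $t$. By~\eqref{eq:Lq} it tends to
$0$ as $t\to0$, so $\varrho v\equiv0$.

If $\varrho$ vanished at a point $(t',x')$, the strong maximum principle would give
$\varrho(t',\cdot)\equiv0$. Since $\frac d{dt}\int\varrho\eta\le C\int\varrho\eta$, this
would contradict $\varrho(t)\to1$. Hence $\varrho>0$, $v\equiv0$ and $a\equiv\bar a$.
Then $\varrho$ is a bounded ancient solution of a heat equation, so it is constant, and
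$\varrho\equiv1$.

The integrand of $\cE(x_0,r_n,M_0)$ thus tends to zero uniformly for $\tau>\delta$.
By~\eqref{eq:growth}, the region $\tau<\delta$ contributes at most $C\sqrt\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:partial}}

Let $\beta=\alpha/8$ and $Z=(\nabla^2\phi,\rho)$. Let $\Omega\setminus\Sigma$ be the set
of points $x_0$ such that, on some $Q_r(x_0)$, $\nabla\phi$ is bounded and $Z$ is of
class $C^\beta$. This set is open. On such a cylinder $\dt\phi$ is bounded, so
$\nabla\phi$ is H\"older continuous, and then so are $\dt\phi$, $b$ and $a$.

\smallskip\noindent\textit{Step 1: $\Sigma$ is negligible.} Let $x_0$ be as in
Proposition~\ref{prop:ae}. Take $L>|M_0|+\sup_n|p(x_0,r_n)|+2$, and choose $\theta$
such that $C_0\theta^2+\theta^{\alpha/2}\le\theta^{\alpha/4}$. Fix $r=r_n$ with $n$
large. The quantities $\cE(x,r,M_0)$ and $p(x,r)$ are continuous in $x$. So, for all
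$x$ near $x_0$, $\eps_0^2=\cE(x,r,M_0)+r^{\alpha/2}$ is as small as we wish. Iterating
Proposition~\ref{prop:decay} gives matrices $M_k$ with
\[
\eps_k^2:=\cE(x,\theta^kr,M_k)+(\theta^kr)^{\alpha/2}\le\theta^{k\alpha/4}\eps_0^2 .
\]
The bound $L$ is preserved along the iteration, because $|M_{k+1}-M_k|\le C_0\eps_k$
and, by Lemma~\ref{lem:boxes}(i),
$|p(x,\theta^{k+1}r)-p(x,\theta^kr)|\le C_\theta\theta^kr$. At every small scale $s$
the excess is therefore at most $Cs^{2\beta}$, with $M$ and $p$ bounded. We apply
Lemma~\ref{lem:boxes}(ii) at the point $z_*$, with $s=10\sqrt\tau$. For $(t,x)$ near
$(T,x_0)$ it gives
\[
e\le C,\qquad\tau^{1/2}|\nabla Z|+\tau|\dt Z|\le C\tau^{\beta/2}.
\]
These bounds imply that $Z$ is $C^\beta$ up to $t=T$. Hence $x_0\notin\Sigma$.

\smallskip\noindent\textit{Step 2: higher regularity.} Let $\rho_T\in C^\infty$ and
$x_0\notin\Sigma$. Suppose that the spatial derivatives of $Z$ up to order $k\ge0$ are
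$C^\beta$ near $(T,x_0)$. Let $(v,\sigma)$ be a spatial difference quotient, with step
$h$, of a derivative of order $k$ of $(\phi,\rho)$, and let $Z^h=(\nabla^2v,\sigma)$.
Then
\[
\dt v+a_1:\nabla^2v=f,\qquad
\dt\sigma=\ddiv\big(\sigma a_2+B_1\nabla^2v+G\big)+\dv f' .
\]
Here $a_1$, $a_2$, $B_1$, $f$, $G$ and $\sigma(T,\cdot)$ are bounded in $C^\beta$
uniformly in $h$, and $|f'|\le C(1+|Z^h|)$. On a small cylinder and for small $h$, the
coefficients $a_1$ and $a_2$ are uniformly close to $a(T,x_0)$. Likewise $B_1$ is
uniformly close to the value of $\rho\,D^2_{MM}H$ at $(T,x_0)$, which is positive
definite.

We freeze these coefficients and apply Proposition~\ref{prop:linear}(ii) on
subcylinders $Q_r(x)$. Since $Z^h$ is a difference quotient of a bounded function,
mollification gives $\|Z^h\|_\infty\le C\lambda^\beta[Z^h]_\beta+C/\lambda$ on $Q_r(x)$
for $\lambda\le r$. For any prescribed $\kappa>0$ we obtain, in a small enough
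cylinder,
\[
[Z^h]_{\beta;Q_{r/2}(x)}\le\kappa[Z^h]_{\beta;Q_r(x)}+Cr^{-1-\beta}.
\]
Away from maturity, Lemma~\ref{lem:EK} and the interior Schauder estimates bound each
derivative of $Z$ by a negative power of $\tau$. The absorption lemma of \cite{Sim97}
then bounds $Z^h$ in $C^\beta$ near $(T,x_0)$, uniformly in $h$. So the derivatives of
order $k+1$ are $C^\beta$. Each point of $\Omega\setminus\Sigma$ thus has spatial
derivatives of all orders, and the equations give the time derivatives.\qed

\section{Application to the transport problem}\label{sec:transport}

For $g\in C_b(\R^d)$, the HJB equation has a unique bounded solution $\phi^g$ which is
classical for $t<T$ and continuous up to $T$. Its derivatives are bounded on
$[0,T-\eps]\times\R^d$ for each $\eps>0$, and it is the value function of the control
problem with reward $g$; see \cite[Theorems~5.5 and~5.6]{Kry82} and
\cite[Section~3]{CCLRa}. By the duality theorem of Tan and Touzi
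\cite[Theorem~3.6]{TT13}, if an admissible law exists, then the infimum
in~\eqref{eq:primal} is attained and $V=\sup_g\cD(g)$.

\begin{theorem}\label{thm:transport}
Under Assumptions~\ref{ass:cost} and~\ref{ass:marg}, problem~\eqref{eq:primal} has a
unique minimizer. It is a diffusion, whose coefficients $(b,a)$ and marginal densities
$\rho$ are given by a finite-energy solution of~\eqref{eq:system} on $Q^T$.
Consequently, there is a closed Lebesgue-null set $\Sigma\subset\R^d$ such that $b$,
$a$ and $\rho$ are locally H\"older continuous on
$((0,T]\times\R^d)\setminus(\{T\}\times\Sigma)$. They are $C^\infty$ on this set if
$\rho_T$ is $C^\infty$.

Moreover, if $\cD(g_n)\to V$, then $D_{(p,M)}H(t,x,\cJ\phi^{g_n})\to(b,a)$ locally
uniformly in $Q^T$.
\end{theorem}

\begin{proof}
Let $\cD(g_n)\to V$ and $\phi_n=\phi^{g_n}$. For an admissible law $\bP$ with
characteristics $u_t=(b_t,a_t)$, It\^o's formula gives
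\begin{equation}\label{eq:gap}
\E^\bP\int_0^T\big[H(\cJ\phi_n)-u_t\cdot\cJ\phi_n+F(u_t)\big](t,X_t)\,dt
=\E^\bP\int_0^TF(t,X_t,u_t)\,dt-\cD(g_n).
\end{equation}
The integrand on the left is nonnegative, so the limit at $t=T$ is justified by
monotone convergence.

\smallskip\noindent\textit{Step 1: compactness.} Fix $u_0\in U$, and let $\Pi$ be the
orthogonal projection onto the span of $U-u_0$. If $u$ stays in a compact subset of the
relative interior of $U$, then $H(t,x,\xi)-u\cdot\xi\ge c|\Pi\xi|-C$. We
apply~\eqref{eq:gap} to $\bP^\circ$. It follows that $\Pi\cJ\phi_n$ is bounded in
$L^1(Q)$ for every cylinder $Q=(t_1,T)\times B_R$ with $t_1>0$. So is
$\dt\phi_n+u_0\cdot\cJ\phi_n$, because $|H(t,x,\xi)-u_0\cdot\xi|\le C(1+|\Pi\xi|)$.

Let $\mathcal N$ be the space of solutions of $\Pi\cJ\psi=0$ and
$\dt\psi+u_0\cdot\cJ\psi=0$. Subtracting $\psi\in\mathcal N$ from $\phi_n$ preserves
the HJB equation, the feedback and the integrand in~\eqref{eq:gap}. By
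Assumption~\ref{ass:cost}(iii), the map $M\mapsto\Pi(0,M)$ is injective. Hence, for
$\psi\in\mathcal N$, each first derivative of $(\psi,\nabla\psi)$ is a fixed linear
function of $(\psi,\nabla\psi)$. Thus $\mathcal N$ is finite-dimensional, and a
solution on a cylinder extends analytically to $\R^{1+d}$. Injectivity and
interpolation also give, in $L^1(Q)$,
\[
\|\phi\|+\|\cJ\phi\|+\|\dt\phi\|\le
C\big(\|\Pi\cJ\phi\|+\|\dt\phi+u_0\cdot\cJ\phi\|+\|\phi\|\big).
\]
Fix a cylinder $Q_0\Subset Q^T$. If $Q\supset Q_0$ and $\phi$ is orthogonal to
$\mathcal N$ in $L^2(Q_0)$, the last term can be dropped, by the usual argument based
on the compact embedding of $W^{1,1}(Q)$ in $L^1(Q)$. We normalize $\phi_n$ in this
way; the left-hand side is finite by Remark~\ref{rk:bounded}. By Lemma~\ref{lem:EK}, a
subsequence converges locally smoothly in $Q^T$ to a solution $\phi$ of the HJB
equation. By Fatou's lemma, $e\in L^1(Q)$ for every $Q$. Let
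$(b,a)=D_{(p,M)}H(t,x,\cJ\phi)$.

\smallskip\noindent\textit{Step 2: identification.} If $\bP$ is optimal, the right-hand
side of~\eqref{eq:gap} tends to $0$. By Fatou's lemma, $u_t$ attains the maximum that
defines $H(t,X_t,\cJ\phi)$. Hence $u_t=(b,a)(t,X_t)$ almost everywhere. The marginals
of $\bP$ solve the Fokker--Planck equation with smooth coefficients, so they have a
smooth density $\rho$, which is positive by the strong maximum principle. Thus
$(\phi,\rho)$ is a finite-energy solution, and Theorem~\ref{thm:partial} applies.

Let $t_1\in(0,T)$ and $f\in C_c^\infty(\R^d)$. The bounded solution of $\cL\psi=0$ with
$\psi(t_1,\cdot)=f$ is H\"older continuous up to $t=0$, by the Krylov--Safonov estimate
\cite{KS80}. So $\E^\bP f(X_{t_1})=\int\psi(0,\cdot)\,d\mu$ is the same for all optimal
laws. Since the martingale problem is well posed for positive times, the optimal law is
unique. Finally, $\rho>0$ shows that $(b,a)$ does not depend on the subsequence or on
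the maximizing sequence.
\end{proof}

\begin{remark}
The potential $\phi$ is a limit of normalized maximizing sequences. We do not claim
that its terminal value is bounded or $\nu$-integrable. Such sequences are provided by
the finite calibration problems of \cite{CCLRa,CCLRb}, as soon as every $g\in C_b$ is a
bounded, locally uniform limit of combinations of the payoffs. The model of
Theorem~\ref{thm:transport} is then the limit of the calibrated models as the number of
options grows.
\end{remark}

\begin{remark}
Suppose that marginals are prescribed at times $0=T_0<T_1<\dots<T_P$, and that each
consecutive pair satisfies Assumption~\ref{ass:marg}. By~\eqref{eq:gap} on each
interval, the concatenation of the two-marginal optimizers is optimal. Its coefficients
are regular from the left at each $T_p$, outside a closed null set $\Sigma_p$.
\end{remark}

\section{A smooth target with a discontinuous optimal volatility}\label{sec:example}

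\begin{theorem}\label{thm:example}
Let $d=1$, $\mu=\delta_0$ and $U=\{0\}\times[\frac12,2]$. There are a cost $F$ and a law
$\nu$ with a positive $C^\infty$ density, satisfying Assumptions~\ref{ass:cost}
and~\ref{ass:marg}, such that the optimal coefficient $a(T,\cdot)$ has a jump at $x=0$.
Near $(T,0)$, the cost does not depend on $(t,x)$ and $\rho_T$ is constant. The dual
problem has a maximizer which is $C^{1,1}$ but not $C^2$.
\end{theorem}

\begin{proof}
We first build a self-similar solution in the variable $\xi=x/\sqrt\tau$. Call a pair
$(R,N)$ of functions of $\xi$ \emph{compatible} if $N''=\frac\xi2R'$. Its
\emph{primitive} is $\gamma=\frac{\xi^2}2R-\xi N'-N$. We have $R=\gamma''$ and
$N=\frac\xi2\gamma'-\gamma$, and every smooth $\gamma$ is the primitive of the pair
given by these formulas. The function $c=\tau\gamma(\xi)$ satisfies $c_{xx}=R(\xi)$ and
$c_t=N(\xi)$. So $R(\xi)$ solves the Fokker--Planck equation with coefficient
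$A(\xi)$, where $A=N/R$. We look for a pair with $R(\pm\infty)=1$ and $A'>0$.

\smallskip\noindent\textit{Step 1: a first-order profile.} Let $E(\xi)=e^{-\xi^2/4}$
and $I=\int_0^\infty E$. Let $\zeta$ be smooth and even, nonincreasing on $[0,\infty)$,
a positive constant on $[0,K-1]$, and zero on $[K,\infty)$. Define odd functions $r$
and $n$ by
\[
n'=E+\frac\zeta E,\qquad r'=-E+\frac1E\Big(\zeta+\frac{2\zeta'}\xi\Big).
\]
Then $(r,n)$ is compatible, and $n'-r'=2E-2\zeta'/(\xi E)>0$. Moreover
\[
r(\infty)=-I+\int_0^\infty(-\zeta')(y)\,k(y)\,dy,\qquad
k(y)=\int_0^y\frac1E-\frac2{yE(y)} .
\]
Since $k'=2/(y^2E)$, we have $k(y)\to+\infty$. We take $K$ so large that $k>0$ on
$[K-1,K]$, and we multiply $\zeta$ by a positive constant so that $r(\infty)=0$. With
$n_0=\int_0^\infty\zeta/E$, we then have
\begin{equation}\label{eq:tails}
r=\pm I-\int_0^\xi E,\qquad n=\pm n_0+\int_0^\xi E\qquad\text{for }\pm\xi\ge K .
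\end{equation}

\noindent\textit{Step 2: an exact profile.} For the tails we use the self-similar
volatility of the Bass martingale. Let $2\lambda=n_0-I$. For small $\eps>0$, let
$s_\pm$ solve
\[
s^2s''+\tfrac\xi2s'=0,\qquad s(0)=1\pm\eps\lambda,\qquad s'(0)=\eps .
\]
Since $s'=\eps\exp(-\int_0^\xi\frac{y}{2s^2}\,dy)$, these solutions are global and
increasing, and their derivatives are $O(\eps)$ with Gaussian decay. They satisfy
$s_\pm=1+\eps(\pm\lambda+\int_0^\xi E)+O(\eps^2)$, uniformly and with all derivatives.
Put $\bar s_\pm=s_\pm(\pm\infty)$. The pair $(\bar s_\pm/s_\pm,\ \bar s_\pm s_\pm)$ is
compatible. By~\eqref{eq:tails}, it equals $(1+\eps r,1+\eps n)+O(\eps^2)$ for
$\pm\xi\ge K$.

We glue the primitives of these three pairs with fixed cutoffs on $K\le|\xi|\le K+1$.
The resulting pair $(R,N)$ equals $(1+\eps r,1+\eps n)+O(\eps^2)$ in
$C^1([-K-1,K+1])$. On this interval $A'=\eps(n'-r')+O(\eps^2)>0$ for small $\eps$, and
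outside it $A=s_\pm^2$. Thus $A'>0$ on $\R$, $R(\pm\infty)=1$, and $R-1$, $N-1$, $N'$
are uniformly $O(\eps)$. The associated function $c$ is smooth up to $t=T$ away from
$(T,0)$, and $c(T,x)=x^2/2$.

\smallskip\noindent\textit{Step 3: the Hamiltonian.} Define $u$ and $w$ by
$u(0)=w(0)=0$ and
\[
w'=\exp\Big(-\int_0^\xi\frac y{2A(y)}\,dy\Big),\qquad u'=\frac{w'}A .
\]
The function $u$ maps $\R$ onto a bounded interval $(u_-,u_+)$. On this interval we
define $H_0$ by $H_0(u(\xi))=w(\xi)$. Then $H_0'(u)=A$ and $H_0''(u)=A'/u'>0$.

On each tail, $s_\pm'$ and $w'$ solve the same first-order linear equation. So
$s_\pm'=k_\pm w'=k_\pm s_\pm^2u'$ with $k_\pm>0$, and $1/s_\pm$ is a decreasing affine
function of $u$. Hence $H_0'(u)=(c_\pm-k_\pm u)^{-2}$ near $u_\pm$, and $H_0$ extends
smoothly across both endpoints with $H_0''>0$. We extend it to $\R$ so that $H_0''$ is
positive and decays exponentially with all its derivatives, and
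$H_0'(\R)=(\frac12,2)$. Its conjugate $H_0^*$ is then continuous on $[\frac12,2]$.

The pair $(u,-w)$ is compatible. Its primitive gives a function $\phi^0$ with
$\phi^0_{xx}=u(\xi)$ and $\phi^0_t=-w(\xi)$, which is smooth up to $t=T$ away from
$(T,0)$. Therefore
\[
\phi^0_t+H_0(\phi^0_{xx})=0,\qquad H_0'(\phi^0_{xx})=A(\xi),\qquad
\phi^0(T,x)=\tfrac12u_\pm x^2\quad\text{for }\pm x>0 .
\]

\noindent\textit{Step 4: localization.} Let $\bar c(t,x)=\E[(\sqrt2W_t-x)^+]$, so that
$\bar c_t=\bar c_{xx}$ is the Gaussian density. Its parabolic Taylor polynomial of
order two at $(T,0)$ is $\ell(x)+\kappa(x^2/2-\tau)$, with $\ell$ affine and
$\kappa>0$. Let $\chi(t,x)=\chi_0(\tau/\delta^2,x/\delta)$, where $\chi_0$ is a fixed
cutoff equal to $1$ near the origin. Set
\[
\tilde c=\bar c+\chi\,(\ell+\kappa c-\bar c),\qquad\rho=\tilde c_{xx},\qquad
a=\tilde c_t/\tilde c_{xx},\qquad\phi=\chi\phi^0 .
\]
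By Step~2 and Taylor's formula, $\tilde c_t$ and $\tilde c_{xx}$ are both
$\kappa+O(\eps+\delta)$ on the support of $\chi$. For small $\eps$ and $\delta$ we thus
have $a\in[\frac34,\frac43]$, and $\rho$ is a probability density which is bounded away
from zero on compact subsets of $(0,T]\times\R$. Since $\rho_t=(a\rho)_{xx}$, it is the
density of the diffusion $dX_t=\sqrt{2a}\,dW_t$ started from $0$. Let $\nu$ be the
terminal law of this diffusion. Its density is $C^\infty$ and equals $\kappa$ near $0$,
because $c(T,x)=x^2/2$. The diffusion itself shows that Assumption~\ref{ass:marg} holds.

Finally, let $m=(H_0')^{-1}(a)-\phi_{xx}$ and $f=-\phi_t-H_0(\phi_{xx}+m)$. These
functions vanish near $(T,0)$ and are constant outside the support of $\chi$, so they
are smooth with bounded derivatives. The cost
\[
F(t,x,a')=H_0^*(a')-m(t,x)\,a'-f(t,x)
\]
has the Hamiltonian $H_0(M+m(t,x))+f(t,x)$, and it satisfies
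Assumption~\ref{ass:cost}. By construction, $\phi$ is a bounded solution of the HJB
equation with feedback $a$. By~\eqref{eq:gap}, the diffusion is optimal and
$g=\phi(T,\cdot)$ maximizes $\cD$. Near $(T,0)$ we have $a=A(\xi)$, so $a(T,\cdot)$
jumps from $A(-\infty)$ to $A(+\infty)$.
\end{proof}

\begin{remark}
If $c$ is replaced by $x^2/2-\tau$ in the definition of $\tilde c$, we obtain a local
volatility model which is smooth up to maturity, has $a=1+O(\delta)$, and has the same
terminal law $\nu$. The market in this example is therefore generated by a smooth
model. The jump is created by the optimization.
\end{remark}

\appendix
\section{Proofs of Section~\ref{sec:estimates}}\label{app}

\subsection{Proof of Lemma~\ref{lem:EK}}

We use the interior estimate for Bellman equations \cite{Kry82,Wan92,Lie96}, in the
following form. Let $u$ be a classical solution, on a cylinder $W$, of
\[
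\dt u+\sup_\omega\big\{a^\omega:\nabla^2u+b^\omega\cdot\nabla u+f^\omega(t,x)\big\}=0,
\]
where the constant coefficients $(b^\omega,a^\omega)$ obey the bounds of
Assumption~\ref{ass:cost}(i). There is $\alpha_0(d,\fv)>0$ such that, for $W'\Subset W$,
\[
\|u\|_{C^{2+\alpha_0}(W')}\le C\Big(\|u\|_{L^\infty(W)}
+\sup_\omega\big\||f^\omega|+|\dt f^\omega|+|\nabla f^\omega|
+|\nabla^2f^\omega|\big\|_{L^\infty(W)}\Big).
\]
By interpolation and absorption, $\|u\|_{L^\infty(W)}$ may be replaced by
$\|u\|_{L^1(W)}$.

Let $u(s,y)=\tau^{-1}(\phi-\ell)(T+\tau s,x+\sqrt\tau y)$, where $\ell$ is affine and
is given by~\eqref{eq:poincare} on the rescaled box. Then
$\|u\|_{L^1}+|\nabla\ell|\le C\avg_{W_{k+1}(z)}e$. The function $u$ solves an equation
of the above form, with drifts $\sqrt\tau\,b$ and with $f^\omega=b\cdot\nabla\ell-F$.
This gives the first assertion, together with a scaled $C^{\alpha_0}$ bound on
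$\nabla^2\phi$. If the average is at most $L$, the arguments of $H$ stay in a compact
set, and the Schauder estimates applied to difference quotients give the rest.\qed

\subsection{Proof of Lemma~\ref{lem:mass}}

(i) Let $\omega(y)=(1-|y-x|^2/4r^2)^+$ and $\psi=e^{-\Lambda(T-s)/r^2}\omega^3$. For
$r\le1$,
\[
r^2e^{\Lambda(T-s)/r^2}\cL\psi\ge\omega\big(\Lambda\omega^2-C\omega+c(1-\omega)\big),
\]
which is nonnegative for $\Lambda$ large. Hence
$\int\rho(s)\psi(s)\le\int\rho_T\psi(T)\le Cr^d$, while $\psi\ge c$ on $B_r(x)$ for
$T-s\le r^2$. Inequality~\eqref{eq:weight} follows by averaging over the balls
$B_r(x)$ with $x\in E^r$.

(ii) Fix $t$ and test the Fokker--Planck equation on $(t,T)$ with the time-independent
function $\eta\phi(t,\cdot)$. By~\eqref{eq:weight}, Lemma~\ref{lem:EK}
and~\eqref{eq:fub1}, for compact sets $K$ and $K'$,
\[
\Big|\int\eta\,\phi(t)\big(\rho_T-\rho(t)\big)\Big|
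\le C\tau\int_K\sup_{B_{\sqrt\tau}(x)}\big(|\phi(t)|+e(t)\big)\,dx
\le C\tau\|\phi(t)\|_{L^1(K)}+C\int_{T-4\tau}^T\int_{K'}e .
\]
The right-hand side tends to $0$, and $\phi(t)\to g$ in $L^1_{\rm loc}$.\qed

\subsection{Proof of Proposition~\ref{prop:linear}}

(i) By~\eqref{eq:poincare}, after subtracting an affine function we have
$\|v\|_{L^2_tH^2_x}\le C\|Z\|_{L^2}$. Let $\chi\in C_c^\infty((-1,0]\times B_1)$, and
let $\hat V$ and $\hat S$ be the spatial Fourier transforms of $\chi v$ and
$\chi\sigma$. For almost every $\xi$,
\[
\hat V'-\lambda_1\hat V=\hat f_1,\qquad
\hat S'+\lambda_1\hat S-\lambda_2\hat V=\hat f_2,\qquad
\hat V(-1)=\hat S(-1)=\hat S(0)=0 .
\]
Here $\lambda_1=\bar a\xi\cdot\xi$ is comparable to $|\xi|^2$, and
$\lambda_2=B(\xi\otimes\xi):(\xi\otimes\xi)$ is comparable to $|\xi|^4$. The commutator
$f_1$ involves at most one spatial derivative of $v$. The commutator $f_2$ involves at
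most three spatial derivatives of $v$ and one of $\sigma$. We integrate the time
derivatives of $\operatorname{Re}(\hat V\overline{\hat S})$ and $|\hat S|^2$. With norms
in $L^2(-1,0)$, this gives
\[
\lambda_2\|\hat V\|^2\le\|\hat f_1\|\|\hat S\|+\|\hat V\|\|\hat f_2\|,\qquad
\lambda_1\|\hat S\|\le\lambda_2\|\hat V\|+\|\hat f_2\| .
\]
Hence $|\xi|^2\|\hat V\|+\|\hat S\|\le C(\|\hat f_1\|+|\xi|^{-2}\|\hat f_2\|)$. So if
$(v,\sigma)$ belongs to $L^2_tH^{s+2}_x\times L^2_tH^s_x$ on the support of $\chi$,
then $(\chi v,\chi\sigma)\in L^2_tH^{s+3}_x\times L^2_tH^{s+1}_x$, with the
corresponding estimate. Iterating gives all spatial derivatives, and the equations give
the time derivatives.

(ii) We use the scaling argument of \cite{Sim97}. If the estimate fails, there are
solutions with $[Z_n]_{\beta;Q_1}=1$ and $[Z_n]_{\beta;Q_{1/2}}>\kappa$, for which all
the terms multiplied by $C_\kappa$ tend to $0$. Choose $z_n,z_n'\in Q_{1/2}$ at which
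the H\"older quotient exceeds $\kappa$. Their distance $l_n$ tends to $0$, because
$\|Z_n\|_\infty\to0$. We subtract from $Z_n$, $f_n$ and $G_n$ their values at $z_n$,
which amounts to subtracting a polynomial from $v_n$ and a constant from $\sigma_n$. We
then dilate by $l_n^{-1}$ around $z_n$ and divide by $l_n^\beta$.

A subsequence converges to a nonconstant solution $Z$ of the homogeneous system, with
$[Z]_\beta\le1$. It is defined either on $\R^{1+d}$, or on a half-space in time on
whose boundary $\sigma$ is constant. We subtract a constant and apply, on cylinders of
size $R$, the interior estimates for the heat equation in the first case and part (i)
in the second. They give $|\nabla Z|\le CR^{\beta-1}$ and $|\dt Z|\le CR^{\beta-2}$.
Letting $R\to\infty$ shows that $Z$ is constant, a contradiction.\qed

\end{document}
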